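\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\Op}{Op}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\dR}{\dot{\mathbf{R}}^N}
\newcommand{\pd}{\partial}
\newcommand{\jmp}[1]{[\![#1]\!]}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\UP}{\mathcal{U}^P}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\gw}{\gamma_{\rm w}}
\newcommand{\gi}{\gamma_{\rm i}}
\newcommand{\gd}{\gamma_{\rm d}}
\newcommand{\rw}{r_{\rm w}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Exact decay rates for two-phase flows]
{Exact time-decay rates for linearized two-phase Navier--Stokes equations with surface tension and gravity}
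\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-time order of the $L_p$--$L_q$ norms of the solution operator for the two-phase Navier--Stokes equations in $\R^N$, $N\geq2$, linearized at a flat interface, when the lower fluid is at least as heavy as the upper one. Matching upper and lower bounds are proved for each of the four blocks of the operator, for all derivatives in space and time, and for all $1\leq p\leq q\leq\infty$ other than $p=q=1$ and $p=q=\infty$, where the operator is unbounded. The rates improve those of Saito (2021) by taking the dispersion of interfacial waves into account. Logarithmic factors occur in exactly four situations, and the semigroup grows polynomially in $L_q$ for every $q\neq2$.
\end{abstract}

\maketitle

\section{Introduction}

Two immiscible, viscous, incompressible fluids fill $\R^N$, $N\geq2$, and are separated by a graph $x_N=H(x',t)$, $x'\in\R^{N-1}$. The upper fluid has density $\rho_+>0$ and viscosity $\mu_+>0$, and the lower one has density $\rho_->0$ and viscosity $\mu_->0$. Gravity with acceleration $\gamma_a>0$ acts in the bulk, and surface tension with coefficient $\sigma>0$ acts on the interface. Put $\dR=\{x_N\neq0\}$, let $(\rho,\mu)=(\rho_\pm,\mu_\pm)$ for $\pm x_N>0$, and set $\omega=(\rho_--\rho_+)\gamma_a$. Linearization at the state of rest gives
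\begin{equation}\label{eq:main}
\left\{\begin{aligned}
\pd_tH-U_N|_{x_N=0}&=0&&\text{on }\R^{N-1}\times(0,\infty),\\
\rho\pd_tU-\Dv S(U,P)=0,\quad \dv U&=0&&\text{in }\dR\times(0,\infty),\\
-\jmp{S(U,P)e_N}+(\omega-\sigma\Delta')He_N=0,\quad\jmp{U}&=0&&\text{on }\R^{N-1}\times(0,\infty),\\
(H,U)|_{t=0}&=(d,f).
\end{aligned}\right.
\end{equation}
Here $S(U,P)=\mu(\nabla U+\nabla U^{\mathsf T})-PI$ is the stress, $\Delta'$ is the Laplacian in $x'$, and $\jmp{\cdot}$ is the trace from above minus the trace from below.

For $\rho_+>\rho_-$ the rest state is unstable, as shown by Pr\"uss and Simonett \cite{PS10}. We treat the remaining range $\rho_-\geq\rho_+$. For horizontally periodic layers of finite depth, decay is known for the nonlinear problem \cite{WTK}. For a single fluid of infinite depth, Saito and Shibata proved $L_p$--$L_q$ estimates in \cite{SS16} and global solvability in \cite{SS23}. The result closest to ours is due to Saito \cite[Theorem 2.6]{S21}. Write
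\[
n=N-1,\qquad s=\frac1p-\frac1q .
\]
For $\rho_->\rho_+$, $1<p<2\leq q<\infty$, and solenoidal $f$, he proved
\begin{equation}\label{eq:saito}
\begin{aligned}
\|H(t)\|_{L_q}&\leq Ct^{-\min\{\frac45ns,\ \frac12ns+\frac34\gamma_1\}},\\
\|U(t)\|_{L_q}&\leq Ct^{-\min\{\frac45(ns+\frac12-\frac1q),\ \frac12Ns\}}\qquad(t\geq1).
\end{aligned}
\end{equation}
Here $0<\gamma_1<\min\{1,2n(1/p-1/2)\}$, and $C$ depends on the norm of $(d,f)$ in $L_p$ and in $W_q^{2-1/q}\times L_q$. His later memoir \cite{S24} proves decay estimates of $L_p$--$L_q$ type both for $\rho_->\rho_+$ and for $\rho_-=\rho_+$. Only its abstract was available to us, so our numerical comparisons refer to \eqref{eq:saito}. Since the bounds below are two-sided, no $L_p$--$L_q$ estimate for \eqref{eq:main} can have better exponents.

The proof of \eqref{eq:saito} uses the damping of long interfacial waves but not their oscillation. We use both, and we identify the exact size of the non-oscillating part of the solution. The true rate is the smallest of three exponents, which come from three scales of the horizontal frequency. For $\rho_->\rho_+$ these are $t^{-2}$, where waves start to disperse, $t^{-4/5}$, where they are damped, and the diffusive scale $t^{-1/2}$.

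The splitting of the solution into a parabolic part, two residues, and a contour integral is taken from \cite{SS16,S21}. The interplay of dispersion and damping is familiar from compressible flows \cite{HZ}. For scalar multipliers it was studied by D'Abbicco and Ebert \cite{DE} and by D'Abbicco, Ebert and Lagioia \cite{DEL}. The low frequency theorem of \cite{DEL}, for $p\leq2\leq q$, contains exponents of the same form as $\gw$ and $\gi$ below.

We rely on the resolvent problem
\begin{equation}\label{eq:res}
\left\{\begin{aligned}
\lambda\eta-u_N|_{x_N=0}&=d,\\
\rho\lambda u-\Dv S(u,\Fp)=\rho f,\quad\dv u&=0,\\
-\jmp{S(u,\Fp)e_N}+(\omega-\sigma\Delta')\eta e_N=0,\quad\jmp{u}&=0,
\end{aligned}\right.
\end{equation}
and on its parabolic counterpart
\begin{equation}\label{eq:resP}
\rho\lambda u^P-\Dv S(u^P,\Fp^P)=\rho f,\quad\dv u^P=0,\quad\jmp{S(u^P,\Fp^P)e_N}=0,\quad\jmp{u^P}=0.
\end{equation}
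The following facts are due to Shibata and Shimizu \cite{ShSh}; see also \cite[Section 1]{S21}. Let $1<q<\infty$, $\varepsilon>0$, $|\arg\lambda|\leq\pi-\varepsilon$, and $(d,f)\in X_q:=W_q^{2-1/q}(\R^n)\times L_q(\dR)^N$. If $|\lambda|$ is large, then \eqref{eq:res} is uniquely solvable and
\begin{equation}\label{eq:ss1}
\|(\lambda\eta,\nabla'\eta)\|_{W_q^{2-1/q}}+\|(\lambda u,\lambda^{1/2}\nabla u,\nabla^2u,\nabla\Fp)\|_{L_q(\dR)}\leq C\|(d,f)\|_{X_q}.
\end{equation}
For every such $\lambda\neq0$, large or not, \eqref{eq:resP} is uniquely solvable and
\begin{equation}\label{eq:ss2}
\|(\lambda u^P,\lambda^{1/2}\nabla u^P,\nabla^2u^P,\nabla\Fp^P)\|_{L_q(\dR)}\leq C\|f\|_{L_q}.
\end{equation}

Section \ref{sec:main} fixes the notation and states the results. Section \ref{sec:rep} gives a factorized solution formula, and Section \ref{sec:symbol} studies its denominator. The upper bounds are proved in Sections \ref{sec:low} and \ref{sec:high}, and the lower bounds in Section \ref{sec:lower}. The appendix contains an endpoint estimate for oscillatory multipliers.

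\section{Notation and main results}\label{sec:main}

\subsection{Notation}
We write $X\lesssim Y$ for $X\leq CY$, and $X\sim Y$ if also $Y\lesssim X$. Constants may depend on the physical parameters, $N$, $p$, $q$, and orders of derivatives, but not on $t$, $\lambda$, the frequency, or the data. The $L_q$ norm is $\|\cdot\|_q$, the dual exponent is $q'$, and derivatives of velocities are taken in $\dR$. A hat denotes the Fourier transform in $x'$, $A=|\xi'|$, and $\Op[a]$ is the Fourier multiplier with symbol $a(\xi')$. We put $\bar\rho=\rho_++\rho_-$, $\nu_\pm=\mu_\pm/\rho_\pm$, and
\[
(\theta,c_*^2)=\Big(\frac12,\frac\omega{\bar\rho}\Big)\ \text{ if }\rho_->\rho_+,\qquad
(\theta,c_*^2)=\Big(\frac32,\frac\sigma{\bar\rho}\Big)\ \text{ if }\rho_-=\rho_+ ,
\]
with $c_*>0$. The contour $\{\Re\lambda=a-c|\Im\lambda|\}$, oriented upwards, is called $\Gamma(a,c)$.

Fix a smooth radial $\varphi$ that equals $1$ for $A\leq1$ and $0$ for $A\geq2$, and set $\chi=\varphi-\varphi(2\,\cdot)$. Let $\widetilde\chi$ be smooth and radial, supported in $1/4<A<4$, and equal to $1$ on the support of $\chi$. For $r>0$ put $\chi_r=\chi(\cdot/r)$, $\widetilde\chi_r=\widetilde\chi(\cdot/r)$, $\Pi_r=\Op[\chi_r]$, and $\widetilde\Pi_r=\Op[\widetilde\chi_r]$. Sums over $r$ run over powers of $2$.

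Given $r$, a function $a(\xi')$ with values in a Banach space belongs to $\CS(W)$ if
\[
\|\pd_{\xi'}^{\alpha'}a(\xi')\|\leq C_{\alpha'}Wr^{-|\alpha'|}\qquad(r/4\leq A\leq4r)
\]
for all $\alpha'$. These bounds multiply under products. If $a\in\CS(W)$ is scalar and $|a|\gtrsim W$, then $a^{-1}\in\CS(W^{-1})$, and a smooth square root of $a$ lies in $\CS(W^{1/2})$. If moreover $\Re a\gtrsim W$, then $e^{-ax}\in\CS(e^{-cWx})$ for $x\geq0$. If $a\in\CS(W)$ has values in the bounded operators from $X$ to $Y$, integration by parts bounds the kernel of $\Op[\widetilde\chi_ra]$ by $CWr^n(1+r|x'|)^{-n-1}$. Hence
\begin{equation}\label{eq:mult}
\|\Op[\widetilde\chi_ra]\|_{L_p(\R^n;X)\to L_q(\R^n;Y)}\lesssim Wr^{ns}\qquad(1\leq p\leq q\leq\infty),
\end{equation}
and likewise with $\chi_r$. We use this with $X=\C$ or $L_p(\R)^N$, and $Y=\C$ or $L_q(\R)^N$.

\subsection{Main results}
As in \cite{S21}, the solution operator of \eqref{eq:main} is
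\begin{equation}\label{eq:T}
T(t)(d,f)=\frac1{2\pi i}\int_{\Gamma(\lambda_0,c)}e^{\lambda t}(\eta,u)\,d\lambda
=(T_{11}d+T_{12}f,\ T_{21}d+T_{22}f),
\end{equation}
where $(\eta,u)$ solves \eqref{eq:res}. By \eqref{eq:ss1} it does not depend on $c\in(0,1]$ or on the large number $\lambda_0$. For solenoidal $f$ it gives the solution $(H,U)$ of \eqref{eq:main}.

We call $(p,q)$ \emph{admissible} if $1\leq p\leq q\leq\infty$, $p<\infty$, and $q>1$. Fix a block $T_{\Fa\Fb}$ and a derivative
\[
\pd=\pd_t^j\pd_{x'}^{\alpha'}\pd_N^l,\qquad k=|\alpha'|,\qquad l=0\ \text{ if }\Fa=1.
\]
Let $\|\pd T_{\Fa\Fb}(t)\|_{p\to q}$ be the $L_p\to L_q$ norm on the dense set of $L_p$ data that lie in $X_2$. Set
\[
\delta=\min\Big\{\frac1p-\frac12,\ \frac12-\frac1q\Big\},\qquad
l_*=\begin{cases}-1/q&(l=0),\\ \frac\theta2(l-1/q)&(l\geq1),\end{cases}
\]
and define $m_0$ and $m_1$ by the table
\[
\begin{array}{c|cccc}
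&T_{11}:d\mapsto H&T_{12}:f\mapsto H&T_{21}:d\mapsto U&T_{22}:f\mapsto U\\ \hline
m_0&0&1/p-\theta&\theta+l_*&1/p+l_*\\
m_1&4-2\theta&2-2\theta+1/p&2+l-1/q&l+s
\end{array}
\]
With $m=ns+k+\theta j+m_0$, the wave, inviscid, and diffusive exponents are
\[
\gw=\frac{2m+(2-\theta)n\delta}{2+\theta},\qquad\gi=\frac m\theta,\qquad\gd=j+\frac{ns+k+m_1}2 .
\]
Finally, put $\gamma=\min\{\gw,\gi,\gd\}$, $\Theta=m-\theta n\delta$, and
\[
\beta=\begin{cases}1/q&\text{if $\Theta=0$ and $p=1$},\\ 1-1/p&\text{if $\Theta=0$ and $q=\infty$},\\ 0&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm:upper}
Let $N\geq2$, $\rho_-\geq\rho_+$, and let $(p,q)$ be admissible. For every block and every derivative $\pd$,
\[
\|\pd T_{\Fa\Fb}(t)\|_{p\to q}\leq Ct^{-\gamma}(\log(1+t))^\beta\qquad(t\geq1).
\]
\end{thm}

\begin{thm}\label{thm:lower}
Under the same assumptions there are $c,t_0>0$ such that
\[
\|\pd T_{\Fa\Fb}(t)\|_{p\to q}\geq c\,t^{-\gamma}(\log(1+t))^\beta\qquad(t\geq t_0).
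\]
For $\Fb=2$ this remains true if only solenoidal Schwartz fields $f$ are allowed.
\end{thm}

\begin{rmk}\label{rmk:log}
By Lemma \ref{lem:arith} below, $\beta>0$ exactly in the following cases. In all of them $j=k=l=0$ and $\gamma=n\delta<1$.
\[
\begin{array}{c|ccccc}
&\text{densities}&N&\text{block}&(p,q)&\text{order}\\ \hline
{\rm(a)}&\rho_->\rho_+&2&T_{21}&(1,6/5)&t^{1/3}(\log t)^{5/6}\\
{\rm(b)}&\rho_->\rho_+&2&T_{12}&(6,\infty)&t^{1/3}(\log t)^{5/6}\\
{\rm(c)}&\rho_-=\rho_+&2&T_{12}&(1,2)&(\log t)^{1/2}\\
{\rm(d)}&\rho_-=\rho_+&3&T_{12}&(p,\infty),\ p>1&t^{1-2/p}(\log t)^{1-1/p}
\end{array}
\]
\end{rmk}

The counterpart of \eqref{eq:saito} is obtained by taking the smaller exponent in each row of $T(t)$.

\begin{cor}\label{cor:compare}
Let $\rho_->\rho_+$ and $1\leq p\leq2\leq q\leq\infty$. For $t\geq1$,
\begin{align*}
\|H(t)\|_q&\leq Ct^{-\min\{\frac45ns+\frac35n\delta,\ \frac12ns+\frac12+\frac1{2p}\}}\|(d,f)\|_p,\\
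\|U(t)\|_q&\leq Ct^{-\min\{\frac45(ns+\frac12-\frac1q)+\frac35n\delta,\ \frac12Ns\}}\|(d,f)\|_p,
\end{align*}
and neither exponent can be increased.
\end{cor}

For example, if $N=3$ and $(p,q)=(4/3,4)$, the exponent for $H$ is $11/10$, whereas \eqref{eq:saito} gives $4/5$. No regularity of the data is needed. Outside the range $p\leq2\leq q$, dispersion has the opposite effect.

\begin{cor}\label{cor:growth}
For $1<q<\infty$ and large $t$,
\[
\|T_{11}(t)\|_{q\to q}\sim t^{\frac{2-\theta}{2+\theta}n|\frac12-\frac1q|}.
\]
If $q\neq2$, the semigroup $T(t)$ is not uniformly bounded on the solenoidal subspace of $X_q$.
\end{cor}

The rates for $p=1$ are attained by individual solutions.

\begin{cor}\label{cor:mass}
Let $d\in L_1(\R^n)$ with $\int d\neq0$, let $1<q\leq\infty$, and compute $\gamma,\beta$ with $p=1$. Then $\|\pd T_{\Fa1}(t)d\|_q\sim t^{-\gamma}(\log t)^\beta$ for large $t$, with constants depending on $d$.
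\end{cor}

\begin{rmk}\label{rmk:corner}
For $p=q=1$ and $p=q=\infty$ the operator $T_{22}(t)$ is unbounded for every $t>0$; see Subsection \ref{sub:diff}. We do not study its restriction to solenoidal fields at these two points.
\end{rmk}

\section{Representation formulas for solutions}\label{sec:rep}

We use the symbols
\begin{gather*}
B_\pm=\sqrt{\lambda/\nu_\pm+A^2},\qquad D_\pm=\mu_\pm B_\pm+\mu_\mp A,\qquad D=D_++D_-,\qquad Q_\pm=\frac{2D_\mp}D,\\
g=\frac{4D_+D_-}D,\qquad G=\bar\rho\lambda+Ag,\qquad\kappa=\omega+\sigma A^2,\qquad\Lambda=\lambda G+A\kappa .
\end{gather*}
The function $\Lambda/\bar\rho$ is the boundary symbol $\mathcal L_A$ of \cite{S21}. For a constant $c_0>0$ and $r>0$, put
\[
\Sigma_r=\{\Re\lambda\geq-c_0r^2-|\Im\lambda|\},\qquad b=|\lambda|^{1/2}+r .
\]
From now on $r/4\leq A\leq4r$.

\begin{lem}\label{lem:sector}
If $c_0$ is small, then for $\lambda\in\Sigma_r$ the real parts and moduli of $B_\pm$, $D_\pm$, $D$, and $g$ are comparable to $b$, and $|G|\sim b^2$.
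\end{lem}

\begin{proof}
We may assume that $z=\lambda+c_0r^2$ has an argument $\psi\in[0,3\pi/4]$. For two numbers in a sector of opening at most $3\pi/4$, the sum lies in that sector and its modulus is comparable to the sum of the moduli. If $c_0\leq\min\{1,\nu_+,\nu_-\}/32$, then $B_\pm^2$ is the sum of $z/\nu_\pm$ and a positive number comparable to $r^2$. Hence $B_\pm$ has argument in $[0,\psi/2]$ and modulus comparable to $b$. The same follows for $D_\pm$, $D$, and $g=4(D_+^{-1}+D_-^{-1})^{-1}$. Therefore $|\bar\rho z+Ag|\sim|z|+rb\sim b^2$, uniformly in $c_0$. This number differs from $G$ by $\bar\rho c_0r^2$, which is absorbed when $c_0$ is small.
\end{proof}

\subsection{The parabolic part}
Let $\UP(t)f$ be the integral in \eqref{eq:T} with $u^P$ in place of $(\eta,u)$.

\begin{prp}\label{prp:para}
For admissible $(p,q)$ and $t>0$, $\|\pd\,\UP(t)\|_{p\to q}\lesssim t^{-j-(k+l+Ns)/2}$.
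\end{prp}

\begin{proof}
By parabolic scaling it suffices to prove boundedness at a fixed time. Let $1<p<\infty$. By \eqref{eq:ss2}, $\pd_t^j\UP(t)$ maps $L_p$ to $H_p^2(\dR)$. The resolvent identity gives $\UP(t+t')=\UP(t)\UP(t')$, and $\UP$ commutes with horizontal translations. Thus $\pd_i\UP(t)=\UP(t/2)\pd_i\UP(t/2)$ for $i\leq n$, and by iteration $\pd_t^j\pd_{x'}^{\alpha'}\UP(t)$ maps $L_p$ to $H_p^2(\dR)$. In each half-space, $U=\UP(t)f$ satisfies
\[
\pd_NU_N=-\sum_{i\leq n}\pd_iU_i,\qquad(\pd_t-\nu_\pm\Delta)(\pd_NU_i-\pd_iU_N)=0 .
\]
These identities express $\pd_N^3U$ by derivatives of normal order at most two. By induction all derivatives of $U$ are bounded in $L_p$, and Sobolev's embedding gives every $q\geq p$.

By Green's formula $\UP(t)$ is symmetric for the pairing $\int\rho f\cdot f'$. Duality shows that it maps $L_1$ to $L_{p_1}$ for $1<p_1<\infty$. The semigroup law, with $p_1\leq q$, then covers $p=1$.
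\end{proof}

This is the bound $t^{-\gd}$ for the block $T_{22}$.

\subsection{The hyperbolic-parabolic part}
Let $M_\pm(x)=\int_0^xe^{-A(x-y)}e^{-B_\pm y}\,dy$. For $\pm x_N>0$ define
\begin{equation}\label{eq:profile}
\phi=e^{-A|x_N|}+AQ_\pm M_\pm(|x_N|),\qquad v=\Big(\frac{i\xi'}{A^2}\pd_N\phi,\ \phi\Big),
\end{equation}
and for a vector field $w$ on $\R$ put
\[
\ell w=\int_\R\rho\,w(y)\cdot v(-\xi',y,\lambda)\,dy .
\]
Since $M_\pm'=e^{-B_\pm x}-AM_\pm$, we have
\begin{equation}\label{eq:phi}
\begin{aligned}
\pd_N\phi&=\pm A(Q_\pm e^{-B_\pm|x_N|}-\phi),\\
(A^2-\pd_N^2)\phi&=AQ_\pm(A+B_\pm)e^{-B_\pm|x_N|}.
\end{aligned}
\end{equation}

\begin{prp}\label{prp:formula}
Let $(d,f)\in X_2$, and let $\lambda$ lie on the contour in \eqref{eq:T}. For almost every $\xi'$ with $\Lambda\neq0$,
\begin{equation}\label{eq:R}
\begin{pmatrix}\hat\eta\\ \hat u-\hat u^P\end{pmatrix}=R\begin{pmatrix}\hat d\\ \hat f\end{pmatrix},\qquad
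R=\frac1\Lambda\begin{pmatrix}G&A\ell\\ -A\kappa v&-A^2\kappa G^{-1}v\ell\end{pmatrix}.
\end{equation}
\end{prp}

\begin{proof}
Take the pressure $\Fp_v=\pm(\rho_\pm\lambda/A+\mu_\pm Q_\pm(A+B_\pm))e^{-A|x_N|}$. It equals $\mu_\pm A^{-2}(\pd_N^2-B_\pm^2)\pd_N\phi$, so $(v,\Fp_v)$ solves the transformed homogeneous Stokes equations for $x_N\neq0$. On the interface $\phi=1$ and
\[
\pd_N\phi(0\pm)=\pm A(Q_\pm-1),\qquad(\pd_N^2+A^2)\phi(0\pm)=A(Q_\mp A-Q_\pm B_\pm).
\]
As $Q_++Q_-=2$ and $Q_+D_+=Q_-D_-=g/2$, the velocity and the tangential stress are continuous. Moreover
\[
-\jmp{2\mu\pd_N\phi-\Fp_v}=\bar\rho\lambda/A+Q_+D_++Q_-D_-=G/A .
\]

Suppose that $w\in H^1(\R)\cap H^2(\R\setminus\{0\})$ solves the transformed Stokes equations at frequency $\xi'$, with force $\rho F$ and with $-\jmp{Se_N}=h$. If $w'\in H^1(\R)$ is solenoidal at frequency $-\xi'$, then integration by parts gives
\[
\int_\R\Big(\lambda\rho\,w\cdot w'+\frac\mu2\,\mathsf Dw:\mathsf Dw'\Big)dy=\int_\R\rho F\cdot w'\,dy+h\cdot w'(0),
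\]
where $\mathsf D$ is the transformed doubled strain. The choice $w'=\bar w$ proves uniqueness, so $\hat u-\hat u^P=-\kappa\hat\eta(A/G)v$. Applying the identity to the pair $\hat u^P$, $v(-\xi')$ in both orders gives $\hat u_N^P(0)=(A/G)\ell\hat f$. The first equation of \eqref{eq:res} now reads $\Lambda\hat\eta=G\hat d+A\ell\hat f$.
\end{proof}

The inviscid symbols $\phi^0,v^0,\ell^0,G^0,\Lambda^0,R^0$ are defined by the same formulas, starting from $\phi^0=e^{-A|x_N|}$ and $G^0=\bar\rho\lambda$.

\begin{lem}\label{lem:profile}
Let $\lambda\in\Sigma_r$. Then $B_\pm,g\in\CS(b)$, $Q_\pm\in\CS(1)$, $G\in\CS(b^2)$, and
\begin{align}
\pd_N^l(\phi-\phi^0)&\in\CS\big(\tfrac rb\,(b^le^{-cb|x_N|}+r^le^{-cr|x_N|})\big),\label{eq:p1}\\
\pd_N^l(v-v^0)&\in\CS\big(b^le^{-cb|x_N|}+\tfrac rb\,r^le^{-cr|x_N|}\big).\label{eq:p2}
\end{align}
In particular $v\in\CS(e^{-cr|x_N|})$. In the norm of $L_q(\R)$, $1\leq q\leq\infty$,
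\begin{equation}\label{eq:p3}
\pd_N^l(v-v^0),\ \tfrac rb\,\pd_N^lv^0\in\CS(b^{l-1/q}),\qquad v\in\CS(r^{-1/q}),\qquad\pd_N^lv\in\CS(b^{l-1/q})\ \ (l\geq1).
\end{equation}
The same holds if $\lambda=\lambda(\xi')\in\Sigma_r$ lies in $\CS(b^2)$, where $b\geq r$ is a number comparable to $|\lambda(\xi')|^{1/2}+r$.
\end{lem}

\begin{proof}
We have $B_\pm^2\in\CS(b^2)$, so the first claims follow from Lemma \ref{lem:sector} and the rules for $\CS$. The integral defining $M_\pm$ gives $M_\pm(x)\in\CS(b^{-1}e^{-crx})$. Repeated use of $M_\pm'=e^{-B_\pm x}-AM_\pm$ gives \eqref{eq:p1}, and then \eqref{eq:phi} gives \eqref{eq:p2}. For \eqref{eq:p3}, integrate and use $r\leq b$ and $l+1-1/q\geq0$.
\end{proof}

\section{Analysis of the boundary symbol}\label{sec:symbol}

\subsection{Low frequencies}
For $r\leq1$ we have $\kappa\sim r^{2\theta-1}$ and $\kappa\in\CS(r^{2\theta-1})$. The leading terms in the next proposition are known; see \cite{S21} for $\theta=1/2$ and \cite{PS09} for $\theta=3/2$. We also need control of all derivatives of the zeros.

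\begin{prp}\label{prp:low}
There is a dyadic $r_0\leq1$ such that the following holds for $r\leq r_0$.
\begin{enumerate}
\item $\Lambda$ has exactly two zeros in $\Sigma_r$. They are simple and have the form
\begin{equation}\label{eq:roots}
\lambda_\pm=\pm ic_*A^\theta-A^{1+\theta/2}h_\pm(A^{1/4}),
\end{equation}
where $h_\pm$ is analytic near $0$ and $\Re h_\pm\sim1$.
\item $\lambda_\pm$, $G(\lambda_\pm)$, and $\pd_\lambda\Lambda(\lambda_\pm)$ lie in $\CS(r^\theta)$ and have modulus comparable to $r^\theta$.
\item On $\pd\Sigma_r$ we have $|\lambda|\sim-\Re\lambda\sim b^2$ and $|\Lambda|\sim|\Lambda^0|\sim|\lambda|^2+r^{2\theta}$.
\end{enumerate}
\end{prp}

\begin{proof}
By Lemma \ref{lem:sector} and Young's inequality, on $\Sigma_r$
\begin{equation}\label{eq:pert}
|\Lambda-\Lambda^0|=|Ag\lambda|\lesssim r|\lambda|^{3/2}+r^2|\lambda|\lesssim r^{1-\theta/2}(|\lambda|^2+r^{2\theta}).
\end{equation}
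On $\pd\Sigma_r$ we have $|\lambda|\gtrsim r^2$ and $|\arg(-\lambda)|\leq\pi/4$. Hence $\Re\lambda^2\geq0$, and (3) follows.

Put $\lambda=A^\theta z$ and $\varepsilon=A^{1-\theta/2}$. By homogeneity of $g=g(A,\lambda)$,
\[
A^{-2\theta}\Lambda=\bar\rho z^2+\varepsilon z\,g(\varepsilon,z)+A^{1-2\theta}\kappa,\qquad A^{1-2\theta}\kappa=\bar\rho c_*^2+O(A^2).
\]
This function is holomorphic in $(A^{1/4},z)$ near $(0,\pm ic_*)$, and at $A=0$ it has simple zeros $z=\pm ic_*$. The implicit function theorem gives \eqref{eq:roots} with $h_\pm(0)=g(0,\pm ic_*)/(2\bar\rho)$. Since $g(0,z)$ is a positive multiple of $\sqrt z$, we have $\arg h_\pm(0)=\pm\pi/4$. By \eqref{eq:pert}, every zero in $\Sigma_r$ has $z$ close to $\pm ic_*$, so there are no others. Finally, $A^{-\theta}\lambda_\pm$ and $A^{-\theta}\pd_\lambda\Lambda(\lambda_\pm)$ are analytic in $A^{1/4}$ and nonzero at $0$, and $G(\lambda_\pm)=-A\kappa/\lambda_\pm$. This proves (2).
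\end{proof}

\subsection{High frequencies}
\begin{prp}\label{prp:high}
There is $c_2\in(0,1]$ such that, for $r\geq r_0$, the region $\Re\lambda\geq-c_2(|\Im\lambda|+r)$ is contained in $\Sigma_r$, and $|\Lambda|\sim b^2(|\lambda|+r)$ on it.
\end{prp}

\begin{proof}
The inclusion holds if $c_2\leq c_0r_0$. We have $|\lambda G|\sim|\lambda|b^2$ and $A\kappa\sim r^3$, which gives the upper bound. It also gives the lower bound if $|\lambda|\leq cr$ or $|\lambda|\geq Cr^2$, since one term then dominates. In the remaining range $b\sim r\lesssim|\lambda|$, and for $\Re\lambda\geq0$
\[
|\Lambda|\geq|\lambda|\,\Re(\bar\rho\lambda+Ag+A\kappa/\lambda)\geq|\lambda|A\,\Re g\gtrsim|\lambda|b^2 .
\]
So the claim holds for $\Re\lambda\geq0$. Lemma \ref{lem:sector} gives $|\pd_\lambda g|\lesssim b^{-1}$, and hence $|\pd_\lambda\Lambda|\lesssim b^2$, on $\Sigma_r$. For the other points of the region it follows that $|\Lambda(\lambda)-\Lambda(i\Im\lambda)|\lesssim c_2b^2(|\lambda|+r)$. It remains to take $c_2$ small.
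\end{proof}

\section{Time-decay estimates for the low frequency part}\label{sec:low}

Fix a block, a derivative, admissible exponents, and $t\geq1$. Operator norms are from $L_p$ to $L_q$. Let $V_r=\pd T_{\Fa\Fb}(t)\Pi_r$, with $T_{22}$ replaced by $T_{22}-\UP$. Its symbol is
\begin{equation}\label{eq:Vr}
\chi_r(\xi')(i\xi')^{\alpha'}\frac1{2\pi i}\int_{\Gamma(\lambda_0,c)}e^{\lambda t}\lambda^j\pd_N^lR_{\Fa\Fb}\,d\lambda .
\end{equation}
The integrand grows polynomially apart from $e^{\lambda t}$, so the contour can be deformed in $\Sigma_r$. We write
\[
\tau=\tau_r=tr^\theta,\qquad\rw=t^{-2/(2+\theta)}.
\]
Note that
\begin{equation}\label{eq:gammas}
\gw=n\delta+\frac{2\Theta}{2+\theta},\qquad\gi=n\delta+\frac\Theta\theta ,
\end{equation}
so $\gi-\gw$ has the sign of $\Theta$. We begin with three lemmas.

\begin{lem}\label{lem:arith}
\begin{enumerate}
\item For $T_{11}$ and $T_{22}$, $\Theta\geq0$, with equality only if $p=q=2$ and $j=k=l=0$.
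\item For $T_{21}$, $\Theta\leq0$ implies $\theta=1/2$, $l=0$, and $q\leq2$.
\item For $T_{12}$ with $p=1$, $\Theta\leq0$ implies $\theta=3/2$, $j=k=0$, and either $n=1$, $q\geq2$ or $n=2$, $q=\infty$. Equality holds exactly for $(n,q)=(1,2)$ and $(2,\infty)$.
\item Remark \ref{rmk:log} holds.
\end{enumerate}
\end{lem}

\begin{proof}
Since $s\geq\max\{0,2\delta\}$, we have $s\geq\theta\delta$, with equality only for $p=q=2$. So $\Theta\leq0$ forces $m_0\leq0$, and (1) and (2) follow from the table. In (3), $m_0\leq0$ forces $\theta=3/2$, and then
\[
\Theta=\tfrac n4+\tfrac n{2q}-\tfrac12+k+\tfrac32j .
\]
For (4), three more cases remain. For $T_{21}$ with $p=1$, $l=0$, $\theta=1/2$, and for $T_{12}$ with $q=\infty$, $\theta=1/2$,
\[
\Theta=(\tfrac n2+1)s+\tfrac n4-\tfrac12+k+\tfrac j2 .
\]
This vanishes only for $n=1$, $j=k=0$, $s=1/6$. For $T_{12}$ with $q=\infty$ and $\theta=3/2$,
\[
\Theta=(n-2)(\tfrac34-\tfrac1{2p})+k+\tfrac32j ,
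\]
which vanishes only for $n=2$, $j=k=0$. In (a)--(d) one reads off from the table that $n\delta<\min\{1,\gd\}$.
\end{proof}

\begin{lem}\label{lem:osc}
Let $a_\pm$ be smooth, supported in $1/4\leq A\leq4$, with uniformly bounded derivatives of each order. Let $\tau\gtrsim1$, and let $K$ be the inverse Fourier transform of $a_+e^{ic_*\tau A^\theta}+a_-e^{-ic_*\tau A^\theta}$. Then $|K|\lesssim\tau^{-n/2}$, and for every $M$
\begin{equation}\label{eq:nonstat}
|K(x')|\lesssim_M(\tau+|x'|)^{-M}\qquad\text{unless }C^{-1}\tau\leq|x'|\leq C\tau .
\end{equation}
Moreover $\|K*\|_{p\to q}\lesssim\tau^{-n\delta}$ for $1\leq p\leq q\leq\infty$. If $\|a_+\|_2\gtrsim1$ and $\tau$ is large, then $\|K\|_2\gtrsim1$ and $\|K*\|_{p\to q}\gtrsim\tau^{-n\delta}$.
\end{lem}

\begin{proof}
The gradient of $A^\theta$ does not vanish and its Hessian is nondegenerate. The pointwise bounds are therefore the stationary and nonstationary phase estimates \cite[Chapter VIII]{Stein}. They give $\|K\|_q\lesssim\tau^{n(1/q-1/2)}$ for all $q$. Interpolation between $(p,q)=(1,1),(2,2),(1,\infty)$ proves the operator bound for $1/p+1/q\geq1$, and duality gives the rest.

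One integration by parts shows that the cross term in $\|\hat K\|_2^2$ is $O(1/\tau)$. Hence $1\lesssim\|K\|_2^2\leq\|K\|_q\|K\|_{q'}$, which gives $\|K\|_q\gtrsim\tau^{n(1/q-1/2)}$ for all $q$. Now $K$ is the image under $K*$ of a fixed Schwartz function, so $\|K*\|_{p\to q}\gtrsim\|K\|_q$. By duality also $\|K*\|_{p\to q}\gtrsim\|K\|_{p'}$. The larger of the two bounds is $\tau^{-n\delta}$.
\end{proof}

Let $r_*$ be the largest dyadic number not exceeding $c_1t^{-1/\theta}$, where $c_1\leq r_0$ is a small constant. There are $O(\log(1+t))$ dyadic numbers in $(r_*,r_0]$, and $\tau_r\gtrsim1$ for all of them. Put $E_r^\pm=\Op[\chi_re^{\pm ic_*tA^\theta}]$. After rescaling, Lemma \ref{lem:osc} gives
\begin{equation}\label{eq:Er}
\|E_r^\pm\|_{p\to q}\lesssim r^{ns}\tau_r^{-n\delta}.
\end{equation}
The next lemma is proved in the appendix.

\begin{lem}\label{lem:endpoint}
Let $1\leq p\leq q<\infty$.
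\begin{enumerate}
\item For $y_r\geq0$, $\big\|\sum_ry_rr^{1/q}e^{-cr|x|}\big\|_{L_q(\R)}\lesssim(\sum_ry_r^q)^{1/q}$.
\item If $p>1$, then
\[
\Big(\sum_{r_*<r\leq r_0}\big(r^{-ns}\tau_r^{n\delta}\|E_r^\pm h\|_q\big)^q\Big)^{1/q}\lesssim\|h\|_p .
\]
For $p=1$ this holds with the extra factor $(\log(1+t))^{1/q}$.
\end{enumerate}
\end{lem}

\subsection{Analysis for $r\leq r_*$}
\begin{prp}\label{prp:verylow}
$\|\sum_{r\leq r_*}V_r\|\lesssim t^{-\gi}$.
\end{prp}

\begin{proof}
On and to the right of $\Gamma(1/t,1)$ we have $|\lambda|\gtrsim1/t$. If $c_1$ is small, $\lambda G$ dominates $A\kappa$ there, so $b^2\sim|\lambda|$ and $|\Lambda|\sim|\lambda|^2$. Move the contour to $\Gamma(1/t,1)$. Let $Z=r^{-1/q}$ if $l=0$, and $Z=|\lambda|^{(l-1/q)/2}$ if $l\geq1$. Since $R_{11}=\lambda^{-1}-A\kappa/(\lambda\Lambda)$, \eqref{eq:p3} gives
\begin{align*}
R_{11}-\lambda^{-1}&\in\CS(r^{2\theta}|\lambda|^{-3}),&R_{12}&\in\CS(r^{1/p}|\lambda|^{-2}),\\
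\pd_N^lR_{21}&\in\CS(r^{2\theta}|\lambda|^{-2}Z),&\pd_N^lR_{22}&\in\CS(r^{2\theta+1/p}|\lambda|^{-3}Z).
\end{align*}
Each bound has the form $r^\epsilon|\lambda|^{(m_0-\epsilon)/\theta-1}$, and $\epsilon>0$ because $p<\infty$ and $q>1$. By \eqref{eq:mult} it contributes $r^{ns+k+\epsilon}t^{-j-(m_0-\epsilon)/\theta}$. The sum over $r\leq r_*$ is $O(t^{-m/\theta})$. The term $\lambda^{-1}$ contributes nothing if $j\geq1$. If $j=0$ it contributes $\pd_{x'}^{\alpha'}\Op[\varphi(\cdot/r_*)]$, whose norm is $O(r_*^{ns+k})=O(t^{-m/\theta})$.
\end{proof}

For $r\leq r_0$ we can also move the contour to $\pd\Sigma_r$. This gives
\[
V_r=W_r+C_r,
\]
where $W_r$ comes from the residues at $\lambda_\pm$ and $C_r$ from the integral over $\pd\Sigma_r$.

\subsection{Analysis for the residues}
At a zero of $\Lambda$ we have $-A\kappa=\lambda G$. Therefore the residue of $e^{\lambda t}\lambda^jR$ factorizes as
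\begin{equation}\label{eq:residue}
\frac{e^{\lambda t}\lambda^j}{\pd_\lambda\Lambda}\begin{pmatrix}1\\ \lambda v\end{pmatrix}\begin{pmatrix}G&A\ell\end{pmatrix}\Big|_{\lambda=\lambda_\pm}.
\end{equation}
Lemma \ref{lem:profile} applies with $b=r^{\theta/2}$. With Proposition \ref{prp:low} it gives
\[
\lambda\pd_N^lv\in\CS(r^{\theta+l_*}),\qquad\frac G{\pd_\lambda\Lambda}\in\CS(1),\qquad\frac{A\ell}{\pd_\lambda\Lambda}\in\CS(r^{1/p-\theta}).
\]
By \eqref{eq:roots}, $e^{\lambda_\pm t}$ is $e^{\pm ic_*tA^\theta}$ times a symbol in $\CS(\exp(-ctr^{1+\theta/2}))$. So each residue is a composition of a multiplier on $L_p$, the operator $E_r^\pm$, and a multiplier on $L_q$. From \eqref{eq:mult} and \eqref{eq:Er} we obtain, for $\tau\gtrsim1$,
\begin{equation}\label{eq:Wr}
\|W_r\|\lesssim r^m\tau^{-n\delta}e^{-ctr^{1+\theta/2}}=t^{-n\delta}r^\Theta e^{-c(r/\rw)^{1+\theta/2}} .
\end{equation}

\begin{prp}\label{prp:wave}
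$\|\sum_{r_*<r\leq r_0}W_r\|\lesssim t^{-\min\{\gw,\gi\}}(\log(1+t))^\beta$.
\end{prp}

\begin{proof}
If $\Theta\neq0$, sum \eqref{eq:Wr} and use \eqref{eq:gammas}. Let $\Theta=0$, so that $\gw=\gi=n\delta$. We follow the cases of Lemma \ref{lem:arith}.

\textbf{Case 1:} $T_{11}$ or $T_{22}$. Here $p=q=2$, and $W_r=\widetilde\Pi_rW_r\widetilde\Pi_r$ is uniformly bounded. Plancherel's theorem gives the claim.

\textbf{Case 2:} $T_{21}$. Here $l=0$ and $q\leq2$. Since $v\in\CS(e^{-cr|x_N|})$ and $r^m=t^{-n\delta}\tau_r^{n\delta}$,
\begin{equation}\label{eq:slice}
\|W_rd(\cdot,x_N)\|_q\lesssim t^{-n\delta}\,r^{1/q}e^{-cr|x_N|}\sum_\pm r^{-ns}\tau_r^{n\delta}\|E_r^\pm d\|_q .
\end{equation}
Apply the two parts of Lemma \ref{lem:endpoint} in turn.

\textbf{Case 3:} $T_{12}$ with $p>1$. By \eqref{eq:residue}, the transpose of $W_r$ satisfies \eqref{eq:slice} with $(q',p')$ in place of $(p,q)$. This substitution preserves $s$ and $\delta$, and $p'<\infty$. Argue as in Case 2.

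\textbf{Case 4:} $T_{12}$ with $p=1$. If $(n,q)=(1,2)$, then $\delta=0$, and Plancherel's theorem gives
\[
\Big\|\sum_rW_rf\Big\|_2^2\lesssim\sum_r\|W_rf\|_2^2\lesssim\log(1+t)\|f\|_1^2 .
\]
Let $(n,q)=(2,\infty)$, so that $\theta=m=3/2$ and $n\delta=1$. For each value $y_N$ of the vertical input variable, the kernel of $W_r$ is $r^mK(rx')$ with $K$ as in Lemma \ref{lem:osc}, uniformly in $y_N$. It is $O(t^{-1})$ where $|x'|\sim tr^{1/2}$, and $O(t^{-1}\tau_r^{-1})$ elsewhere. Each $x'$ lies in boundedly many of these annuli, so the sum of the kernels is $O(t^{-1})$.
\end{proof}

\subsection{Analysis for $\pd\Sigma_r$}
The matrix $R^0$ is rational in $\lambda$, and its poles lie on the imaginary axis, to the right of $\pd\Sigma_r$. Its integral over $\pd\Sigma_r$ vanishes, so we may replace $R$ by $R-R^0$ in $C_r$.

On $\pd\Sigma_r$, Proposition \ref{prp:low}(3) shows that $1/\Lambda$ and $1/\Lambda^0$ lie in $\CS((b^4+r^{2\theta})^{-1})$. Also $1/G,1/G^0\in\CS(b^{-2})$ and
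\[
\frac{\Lambda^0}\Lambda-1=-\frac{Ag\lambda}\Lambda\in\CS(r/b),\qquad\frac{G^0}G-1=-\frac{Ag}G\in\CS(r/b).
\]
We use the identities
\[
R_{11}-R_{11}^0=\frac{A^2\kappa g}{\Lambda\Lambda^0},\qquad
\frac v\Lambda-\frac{v^0}{\Lambda^0}=\frac{v-v^0}\Lambda+\Big(\frac{\Lambda^0}\Lambda-1\Big)\frac{v^0}{\Lambda^0}.
\]
Together with \eqref{eq:p3} they give
\begin{equation}\label{eq:cutsym}
\begin{aligned}
R_{11}-R_{11}^0&\in\CS(r^{1-2\theta}b),&R_{12}-R_{12}^0&\in\CS(r^{1-2\theta}b^{-1/p'}),\\
\pd_N^l(R_{21}-R_{21}^0)&\in\CS(b^{l-1/q}),&\pd_N^l(R_{22}-R_{22}^0)&\in\CS(r^\epsilon b^{l+s-2-\epsilon}),
\end{aligned}
\end{equation}
where $\epsilon=\min\{1/p,1/q'\}>0$. For the last bound, note that $A^2\kappa/(G\Lambda)\in\CS(rb^{-2})$. The term containing $v-v^0$ is then bounded by $r^{1/p}b^{l-1/q-2}$. The terms containing $\ell-\ell^0$, or the difference of the scalar factors, are bounded by $r^{l+1/q'}b^{-2-1/p'}$.

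We insert \eqref{eq:cutsym} in \eqref{eq:mult} and integrate, using $|e^{\lambda t}|\leq e^{-c|\lambda|t}$ and $b^2\sim|\lambda|\gtrsim r^2$. For $T_{22}$ this gives
\begin{equation}\label{eq:C22}
\|C_r\|\lesssim r^{ns+k+\epsilon}\int_{cr^2}^\infty e^{-cxt}x^{j+(l+s-\epsilon)/2-1}\,dx .
\end{equation}
For the other blocks the power of $|\lambda|$ is integrable at $0$, and we obtain
\begin{equation}\label{eq:Cr}
\|C_r\|\lesssim t^{-\gd}(r\sqrt t)^{\varkappa}e^{-ctr^2}=r^m\tau^{-j-\varkappa_1}(r\sqrt t)^{\varkappa_2}e^{-ctr^2},
\end{equation}
with the exponents
\[
\begin{array}{c|cccc}
&T_{11}&T_{12}&T_{21}\ (l=0)&T_{21}\ (l\geq1)\\ \hline
\varkappa&ns+k+1-2\theta&ns+k+1-2\theta&ns+k&ns+k\\
\varkappa_1&2&1&1&1+(l-1/q)/2\\
\varkappa_2&1&1/p'&1/q&0
\end{array}
\]

\begin{prp}\label{prp:cut}
$\|\sum_{r_*<r\leq r_0}C_r\|\lesssim t^{-\gamma}$. For $T_{22}$, moreover, $\|C_r\|\lesssim t^{-\gd}$ for every $r\leq r_0$.
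\end{prp}

\begin{proof}
Consider $T_{22}$ first. If $\gd>0$, summation under the integral in \eqref{eq:C22} gives $\int_0^\infty e^{-cxt}x^{\gd-1}dx\lesssim t^{-\gd}$, and the same bound holds for a single $r$. If $\gd=0$, then $p=q$, $j=k=l=0$, and \eqref{eq:C22} gives $\|C_r\|\lesssim1$. For $p=2$ we conclude by Plancherel's theorem. For $p\neq2$ the sum is $O(\log(1+t))$, which suffices because $\gw<0$.

For the other blocks we sum \eqref{eq:Cr}. The result is $O(t^{-\gd})$ if $\varkappa>0$, and $O(t^{-\gi})$ if $\varkappa<0$. If $\varkappa=0$, evaluation at $\tau=1$ bounds it by
\[
t^{-\gi-\varkappa_2(1/\theta-1/2)}\log(1+t).
\]
This suffices if $\varkappa_2>0$. It also suffices if $\Theta>0$, since then $\gw<\gi$. By Lemma \ref{lem:arith}, the only case left is $T_{12}$ with $\theta=3/2$, $n=2$, $(p,q)=(1,\infty)$, and $j=k=0$. Here $\gamma=1$.

In this case fix the vertical input variable $y_N$. The horizontal components of the symbol of $C_r$ are odd in $\xi'$ and lie in $\CS(t^{-1}r^{-2})$, uniformly in $y_N$. Their kernels vanish at $x'=0$, and so are bounded by $Ct^{-1}\min\{r|x'|,(r|x'|)^{-1}\}$. By \eqref{eq:p1}, the vertical component of $R_{12}-R_{12}^0$ has an extra factor $r/b$. Its kernel is therefore bounded by $Ct^{-1}r\sqrt t\,e^{-ctr^2}$. Both bounds sum to $O(t^{-1})$.
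\end{proof}

\section{Time-decay estimates for the high frequency part}\label{sec:high}

\begin{prp}\label{prp:highdecay}
$\sum_{r>r_0}\|V_r\|\lesssim e^{-ct}$ for $t\geq1$.
\end{prp}

\begin{proof}
Take $c=c_2$ in \eqref{eq:Vr} and move the contour to $\Gamma(-c_2r,c_2)$, as Proposition \ref{prp:high} allows. By that proposition and Lemma \ref{lem:profile}, $\pd_N^lR_{\Fa\Fb}\in\CS((|\lambda|+r)^M)$ there for some $M$. Since $|e^{\lambda t}|\leq e^{-c(|\lambda|+r)t}$, \eqref{eq:mult} gives $\|V_r\|\lesssim e^{-crt}$ with a smaller $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For data in $X_2$ the dyadic decomposition of the solution converges in $L_2$, and hence can be differentiated in the sense of distributions in $\dR$. Add Propositions \ref{prp:para}, \ref{prp:verylow}, \ref{prp:wave}, \ref{prp:cut}, and \ref{prp:highdecay}.
\end{proof}

\section{Optimality of the estimates}\label{sec:lower}

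Complex data may be used, since $T(t)$ commutes with conjugation. For $\zeta\in C_0^\infty(\R)$ define the solenoidal field $F_\zeta h$ by
\[
\widehat{F_\zeta h}=\hat h(\xi')\big(i\xi'A^{-2}\zeta'(x_N),\ \zeta(x_N)\big).
\]
Then
\begin{equation}\label{eq:ellF}
\ell\,\widehat{F_\zeta h}=\hat h\int_\R\rho\,(A^{-2}\zeta'\pd_N\phi+\zeta\phi)\,dx_N,\qquad A\ell^0\,\widehat{F_\zeta h}=\bar\rho\,\zeta(0)\hat h .
\end{equation}
The second identity follows by integration by parts, because $\pd_N^2\phi^0=A^2\phi^0$ for $x_N\neq0$. The operator $\Pi_r$ is uniformly bounded on $L_p$ and preserves solenoidality. So it suffices to bound $\pd T_{\Fa\Fb}\Pi_r$ from below for a suitable $r>0$.

\subsection{The diffusive rate}\label{sub:diff}
\begin{prp}\label{prp:lowdiff}
$\|\pd T_{\Fa\Fb}(t)\|\gtrsim t^{-\gd}$ for large $t$, with solenoidal data if $\Fb=2$.
\end{prp}

\begin{proof}
\textbf{Step 1: $T_{22}$.} Fix $t$ and a Schwartz field $f$. Solve \eqref{eq:res} with data $(0,f(\cdot-ye_N))$, translate the solution back, and let $y\to\infty$. By \eqref{eq:ss1} the velocity and the pressure gradient are bounded in $L_2$. Any weak limit solves the Stokes resolvent problem of the upper fluid in $\R^N$. Hence the limit velocity is $(\lambda-\nu_+\Delta)^{-1}\mathbb Pf$, where $\mathbb P$ is the Helmholtz projection. Dominated convergence in \eqref{eq:T} and weak lower semicontinuity give
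\begin{equation}\label{eq:far}
\|\pd e^{\nu_+t\Delta}\mathbb Pf\|_q\leq\sup_y\|\pd T_{22}(t)[f(\cdot-ye_N)]\|_q .
\end{equation}
The claim follows by taking $f=f_0(\cdot/\sqrt t)$ with $f_0\neq0$ solenoidal.

\textbf{Step 2: a nonvanishing criterion.} Let $\Phi$ be holomorphic and of polynomial growth on $\Sigma_1$. Suppose that $\int_{\pd\Sigma_1}e^{zt}\Phi(z)\,dz=0$ for all $t>0$. Multiply by $t^Me^{-wt}$, with $w>0$ and $M$ large, and integrate in $t$. Cauchy's formula gives $\Phi^{(M)}(w)=0$, so $\Phi$ is a polynomial.

\textbf{Step 3: the other blocks.} Let $\hat h\in C_0^\infty(\R^n\setminus\{0\})$ equal $1$ on the support of $\chi$. Let $F=h$ if $\Fb=1$. If $\Fb=2$, let $F=F_\zeta h$ with $0\leq\zeta\in C_0^\infty(0,\infty)$ and $\zeta\neq0$. For a constant $t_1>0$ put $r=(t_1/t)^{1/2}$, and apply $V_r$ to $F(r\,\cdot)$. By \eqref{eq:Wr}, $W_r$ decays faster than any power of $t$.

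In $C_r$ substitute $(r\xi',r^2z,x/r)$ for $(\xi',\lambda,x)$. Then $G$ is multiplied by $r^2$, and $v$ is unchanged. The factor $A\kappa/\Lambda$ is bounded on the contour and tends to $1$ as $t\to\infty$, because $2\theta<4$. By dominated convergence and Fatou's lemma,
\[
\liminf_{t\to\infty}\ t^{\gd}\,\frac{\|C_r[F(r\,\cdot)]\|_q}{\|F(r\,\cdot)\|_p}\gtrsim\|\Psi\|_q .
\]
Here, up to a nonzero constant and a power of $A$,
\[
\hat\Psi=\chi(\xi')(i\xi')^{\alpha'}\int_{\pd\Sigma_1}e^{zt_1}z^j\Phi(\xi',z)\,dz,
\]
where $\Phi=G$ for $T_{11}$, $\Phi=\ell\hat F$ for $T_{12}$, and $\Phi=\pd_N^l\phi$ for the last component of $T_{21}$.

It remains to choose $t_1$ so that the integral is nonzero at $A=1$. We use Step 2.
\begin{itemize}
\item For $T_{11}$, $z^jG$ is not a polynomial, since $g/\sqrt z$ has a positive limit as $z\to+\infty$.
\item For $T_{12}$, \eqref{eq:ellF} and \eqref{eq:phi} give $\Phi=\rho_+Q_+(1+B_+)\int\zeta e^{-B_+x}dx$.
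\item For $T_{21}$, suppose that the integral vanishes for all $t_1,x_N>0$. Applying $1-\pd_N^2$ at $x_N=1$ replaces $\Phi$ by $Q_+(1+B_+)(-B_+)^le^{-B_+}$.
\end{itemize}
In the last two cases $z^j\Phi$ is nonzero for $z>0$ and tends to $0$ as $z\to+\infty$, so it is not a polynomial.
\end{proof}

Inequality \eqref{eq:far} also proves Remark \ref{rmk:corner}. The symbol of $e^{\nu_+t\Delta}\mathbb P$ is discontinuous at the origin, so this operator is bounded neither in the $L_1$ norm nor in the $L_\infty$ norm.

\subsection{The rates produced by waves}
Fix $\zeta\in C_0^\infty(-1,1)$ with $\zeta(0)=1$, and put $\zeta_r=\zeta(r\,\cdot)$ and $\Omega_r=\R^n\times(1/r,2/r)$.

\begin{lem}\label{lem:test}
Let $t$ and $\tau=tr^\theta$ be large, and let $r\leq\rw$. There is a Schwartz datum $F_r$ with
\[
\|F_r\|_p\lesssim1,\qquad\|W_rF_r\|_q\gtrsim r^m\tau^{-n\delta}.
\]
If $\Fb=2$, then $F_r$ is solenoidal and $\|F_r(\cdot,x_N)\|_p\lesssim r^{1/p}e^{-r|x_N|}$. If $\Fa=2$ and $l=0$, the lower bound holds in $L_q(\Omega_r)$.
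\end{lem}

\begin{proof}
We reduce $W_r$ to a scalar multiplier. Below, $\lambda=\lambda_\pm$ and $b=r^{\theta/2}$, so $r/b$ is small.

Let $Ih=h$ if $\Fb=1$, and $Ih=r^{1/p}F_{\zeta_r}\widetilde\Pi_rh$ if $\Fb=2$. By \eqref{eq:mult}, $I$ is uniformly bounded on $L_p$ and gives the stated bound in $x_N$. By \eqref{eq:ellF} and the $L_1$ bound in \eqref{eq:p3}, for $\Fb=2$
\[
A\ell\,\widehat{Ih}=r^{1/p}(\bar\rho+O(r/b))\widetilde\chi_r\hat h .
\]

Let $J$ be the identity if $\Fa=1$. If $\Fa=2$, put
\[
Jw=r^{1/q'}\int_{1/r}^{2/r}w_N\,dx_N\quad(l=0),\qquad Jw=b^{1/q'}\int_0^\infty w_1e^{-bx_N}\,dx_N\quad(l\geq1).
\]
By H\"older's inequality, $J$ is uniformly bounded on $L_q$. For $l=0$, \eqref{eq:p1} gives $|Jv|\sim r^{-1/q}$. For $l\geq1$ it gives $\pd_N^l\phi=O(rb^{l-1})$, and then by \eqref{eq:phi}
\[
J\pd_N^lv=b^{1/q'}\frac{i\xi_1}A\Big(\frac{Q_+(-B_+)^l}{B_++b}+O(rb^{l-2})\Big).
\]
This has modulus comparable to $b^{l-1/q}$ where $|\xi_1|\sim A$.

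By \eqref{eq:residue}, $JW_rI$ is therefore the scalar multiplier with symbol
\[
r^{m-ns}\sum_\pm a_\pm(\xi'/r)e^{\pm ic_*tA^\theta},
\]
where $a_\pm$ are as in Lemma \ref{lem:osc}. The damping factor is bounded below since $r\leq\rw$. With Proposition \ref{prp:low}(2) we get $|a_+|\gtrsim1$ where $\chi\geq1/2$ and all $|\xi_i|\gtrsim A$. Lemma \ref{lem:osc} now gives a Schwartz function $h$ with $\|h\|_p=1$ for which $F_r=Ih$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
If $\beta=0$ and $\gamma=\gd$, use Proposition \ref{prp:lowdiff}. Three cases remain.

\textbf{Case 1:} $\beta=0$, $\Theta\geq0$, and $\gamma=\gw<\gd$. Take $r=\rw$. Lemma \ref{lem:test} gives $\|W_rF_r\|_q\gtrsim t^{-\gw}$, and we show that the other parts are $o(t^{-\gw})$. For $T_{22}$, both $C_r$ and $\pd\,\UP$ are $O(t^{-\gd})$. For the other blocks, the monomial in \eqref{eq:Cr} is at most $t^{-\gi}\leq t^{-\gw}$ at $r=t^{-1/\theta}$, and it equals $t^{-\gd}$ at $r=t^{-1/2}$. Since $\rw$ is a weighted geometric mean of these two points with fixed positive weights, $\|C_r\|=o(t^{-\gw})$.

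\textbf{Case 2:} $\Theta<0$ and $\gamma=\gi$. The block is $T_{12}$, or $T_{21}$ with $l=0$ and $q\leq2$. Choose $r$ so that $\tau$ is a large constant. Then $r^m\tau^{-n\delta}\sim t^{-\gi}$, and by \eqref{eq:Cr}
\begin{equation}\label{eq:ratio}
\frac{\|C_r\|}{r^m\tau^{-n\delta}}\lesssim\tau^{n\delta-1}(r\sqrt t)^{\varkappa_2}.
\end{equation}
If $\varkappa_2>0$, this tends to $0$ as $t\to\infty$. Otherwise the block is $T_{12}$ and $p=1$. Then Lemma \ref{lem:arith}(3) gives $n=1$, so $n\delta\leq1/2$ and the right side is small for large $\tau$.

\textbf{Case 3:} $\beta>0$. Here $\Theta=0$ and $\gamma=n\delta<1$. Let $\mathcal R$ be the set of dyadic $r\leq\rw$ with $\tau_r\geq\tau_0$, where $\tau_0$ is a large constant. It has $|\mathcal R|\sim\log t$ elements. For $r\in\mathcal R$ the ratio \eqref{eq:ratio} is small, so
\begin{equation}\label{eq:each}
\|T_{\Fa\Fb}(t)\Pi_rF_r\|_q\gtrsim t^{-\gamma}.
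\end{equation}
We go through the list in Remark \ref{rmk:log}.

(a) A bounded operator from $L_1(\R^n)$ to $L_q$, $q>1$, that commutes with translations in $x'$ is a convolution in $x'$. Its kernel $\mathcal K$ is a weak limit of the images of an approximate identity, and $\|\mathcal K\|_q$ is the operator norm. Since \eqref{eq:each} holds on $\Omega_r$, Minkowski's inequality gives $\|\mathcal K\|_{L_q(\Omega_r)}\gtrsim t^{-\gamma}$. The slabs $\Omega_r$ are disjoint, so $\|\mathcal K\|_q\gtrsim t^{-\gamma}|\mathcal R|^{1/q}$.

(b), (d) Translate each $F_r$ horizontally and multiply it by a number of modulus one, so that $(T_{12}(t)\Pi_rF_r)(0)\gtrsim t^{-\gamma}$. The field $f=\sum_{r\in\mathcal R}\Pi_rF_r$ is solenoidal, and $(T_{12}(t)f)(0)\gtrsim t^{-\gamma}|\mathcal R|$. Lemma \ref{lem:endpoint}(1) gives $\|f\|_p\lesssim|\mathcal R|^{1/p}$.

(c) Here $n=1$, $\theta=3/2$, and $\rw=t^{-4/7}$. Let $\hat h=i\xi_1\varphi(\xi_1/2\rw)$ and $f=F_{\zeta_{\rw}}h$. This is an $L_1$-normalized dilation of a fixed solenoidal Schwartz field, so $\|f\|_1\sim1$. For $r\in\mathcal R$ and $\lambda=\lambda_\pm$ we have $b\gtrsim t^{-1/2}$. Hence \eqref{eq:ellF} and \eqref{eq:p3} give, on the support of $\chi_r$,
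\[
A\ell\hat f=i\xi_1\big(\bar\rho+O(\rw/b)\big)=i\xi_1\big(\bar\rho+O(t^{-1/14})\big).
\]
By \eqref{eq:residue}, $\widehat{W_rf}=r^{-1/2}\sum_\pm a_\pm(\xi_1/r)e^{\pm ic_*tA^\theta}$, with $a_\pm$ as in Lemma \ref{lem:osc} and $\|a_+\|_2\gtrsim1$. Thus $\|W_rf\|_2\gtrsim1$, while $\|C_rf\|_2\lesssim\tau_0^{-1}$ by \eqref{eq:Cr}. Plancherel's theorem gives $\|T_{12}(t)f\|_2^2\gtrsim|\mathcal R|$.
\end{proof}

\subsection{Proofs of the corollaries}
For Corollary \ref{cor:compare}, note that $\Theta\geq0$ and $\beta=0$ for all four blocks in its range, and read off $\gw$ and $\gd$ from the table.

For Corollary \ref{cor:growth}, we have $m=0$ and $\delta=-|1/2-1/q|$, so $\gamma=\gw$. The data used in Case 1 above have spectrum in $A\leq2$, so their $W_q^{2-1/q}$ and $L_q$ norms are comparable.

For Corollary \ref{cor:mass}, let $\mathcal K_t$ be the convolution kernel of $\pd T_{\Fa1}(t)$. As in (a) above, Theorems \ref{thm:upper} and \ref{thm:lower} give $\|\mathcal K_t\|_q\sim t^{-\gamma}(\log t)^\beta$. Increasing $k$ by one strictly increases $\gw$, $\gi$, and $\gd$. Hence $\varepsilon(t):=\|\nabla'\mathcal K_t\|_q/\|\mathcal K_t\|_q\to0$, and
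\[
\Big\|\mathcal K_t*d-\mathcal K_t\int d\,\Big\|_q\leq\|\mathcal K_t\|_q\int|d(y')|\min\{2,\varepsilon(t)|y'|\}\,dy'=o(\|\mathcal K_t\|_q).
\]
This completes the proofs. \qed

\appendix
\section{Proof of Lemma \ref{lem:endpoint}}

Part (2) is a variant of known endpoint estimates for oscillatory multipliers; compare \cite{FS,RS,PRS}. We prove it in the form needed here.

(1) The case $q=1$ is immediate. For $q>1$, H\"older's inequality and the bound $\sum_rr^ae^{-cr|x|}\lesssim|x|^{-a}$, $a>0$, give
\[
\Big(\sum_ry_rr^{1/q}e^{-cr|x|}\Big)^q\lesssim|x|^{-1/2}\sum_ry_r^q\,r^{1/2}e^{-cr|x|}.
\]
Integrate in $x$.

(2) For $p=1$, use \eqref{eq:Er} and count the terms. Let $p>1$, and write $E_r=E_r^\pm$ and $h_r=\widetilde\Pi_rh$, so that $E_rh=E_rh_r$.

\textbf{Case 1:} $q\geq2$. By \eqref{eq:Er} the left side is at most $C(\sum_r\|h_r\|_p^q)^{1/q}$. Since $q\geq\max\{p,2\}$, the Littlewood--Paley and Minkowski inequalities bound this by $C\|h\|_p$.

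\textbf{Case 2:} $p<q<2$. Here $\delta=1/2-1/q$, and \eqref{eq:Er} from $L_q$ to $L_q$ gives $\tau_r^{n\delta}\|E_rh\|_q\lesssim\|h_r\|_q$. We use Hedberg's argument \cite{Hed}. With the Hardy--Littlewood maximal function $\mathsf Mh$ we have $|h_r|\lesssim\min\{\mathsf Mh,\ r^{n/p}\|h\|_p\}$. Splitting the sum where the two bounds agree gives
\[
\sum_rr^{-nsq}|h_r|^q\lesssim(\mathsf Mh)^p\|h\|_p^{q-p}.
\]
Integrate and apply the maximal theorem.

\textbf{Case 3:} $p=q<2$. Consider the map $h\mapsto(\tau_r^{n/2}E_rh)_r$, where the $r$-th copy of $\R^n$ carries the measure $\tau_r^{-n}dx'$. The claim says that this map is bounded on $L_q$. It is bounded on $L_2$ by Plancherel's theorem. By Fefferman--Stein interpolation \cite{FS} between the Hardy space $\mathcal H^1$ and $L_2$, it suffices to show that
\begin{equation}\label{eq:atom}
\sum_r\tau_r^{-n/2}\|E_ra\|_1\lesssim1
\end{equation}
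for every atom $a$. Thus $a$ is supported in a ball $|x'|\leq\varrho$, has mean zero, and satisfies $|a|\leq\varrho^{-n}$.

Let $K_r$ be the kernel of $E_r$. Lemma \ref{lem:osc} gives
\[
\|\nabla K_r\|_1\lesssim r\tau_r^{n/2},\qquad\int_{|x'|\geq C\tau_r/r}|K_r|\,dx'\lesssim1 .
\]
The first bound and the cancellation of $a$ give $\|E_ra\|_1\lesssim r\varrho\,\tau_r^{n/2}$. Alternatively, use the Cauchy--Schwarz inequality on $|x'|\leq\varrho+C\tau_r/r$ and the second bound outside this ball. This gives $\|E_ra\|_1\lesssim1+\tau_r^{n/2}(r\varrho)^{-n/2}$. Hence
\[
\tau_r^{-n/2}\|E_ra\|_1\lesssim\min\{r\varrho,(r\varrho)^{-n/2}\}+\tau_r^{-n/2}.
\]
Since $\tau_r\gtrsim1$ is a geometric sequence, \eqref{eq:atom} follows. \qed

\end{document}
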